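\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Seq}{\N^{<\N}}

\begin{document}

\title{Montel spaces and well-founded trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braga, Corrêa and Ferenczi proved that the separable Montel spaces form a complete coanalytic class, and deduced that this class has no universal element. We give a short proof of their theorem. To each tree on $\N$ we attach the closed span of explicit disjointly supported functions in $C(\R)$, and K\H{o}nig's lemma shows that this span is Montel exactly when the tree is well-founded. The same estimate gives a stronger universality result: a separable Fréchet space which contains all separable Montel spaces contains all separable Fréchet spaces.
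\end{abstract}

\maketitle

\section{Introduction}

A Fréchet space is \emph{Montel} if its closed bounded subsets are compact. No infinite dimensional Banach space has this property, but many spaces of smooth or holomorphic functions do. By a theorem of Mazur and Orlicz, every separable Fréchet space is isomorphic to a closed subspace of $C(\R)$ (see \cite{MO} or \cite[Page 101]{Rol}). Starting from this, Braga, Corrêa and Ferenczi \cite{BCF} studied classes of separable Fréchet spaces as subsets of the standard Borel space $\SF$ of closed vector subspaces of $C(\R)$. The purpose of this note is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Subsection 4.5]{BCF}}]\label{ThmMain}
The set $\Mon=\{X\in\SF\mid X\text{ is Montel}\}$ is complete coanalytic.
\end{theorem}

They used Theorem \ref{ThmMain} to show that no separable Montel space contains isomorphic copies of all the others (see Corollary \ref{CorNoUniversal} below). They also showed that a separable Fréchet space containing all separable Montel spaces contains $c_0$ and every $\ell_p$, $1\leq p<\infty$ (\cite[Subsection 4.6]{BCF}). Our argument gives the largest possible conclusion under that hypothesis.

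\begin{theorem}\label{ThmUniversal}
If a separable Fréchet space contains an isomorphic copy of every separable Montel space, then it contains an isomorphic copy of every separable Fréchet space.
\end{theorem}

The proof of Theorem \ref{ThmMain} in \cite{BCF} composes three reductions. It starts from the sequences without convergent subsequences in a Polish space which is not $\sigma$-compact. These are sent to Köthe matrices, then to Köthe matrices with eventually constant rows, and then to subspaces of an auxiliary sequence space, which is embedded in $C(\R)$. The Montel spaces among them are recognized through the Dieudonné--Gomes theorem (see \cite{DG} or \cite[Theorem 27.9]{MV}). The introduction of \cite{BCF} suggests that the reductions from trees which are customary for Banach spaces are not suited to this problem.

We show that one reduction from trees is enough. For each finite sequence $s$ of natural numbers, take a function $f_s\in C(\R)$ whose $k$th pseudonorm is $(s_1\cdots s_k)^k$, and make the supports disjoint. Then
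\[\overline{\mathrm{span}}\{f_s\mid s\in T\}\text{ is Montel}\ \Leftrightarrow\ T\text{ is well-founded}.\]
Apart from elementary facts, the proof uses only K\H{o}nig's lemma and the completeness of the set of well-founded trees. It needs no theory of Köthe spaces, no space of matrices and no embedding theorem.

Several ingredients have earlier sources. Our spaces are Köthe spaces of $c_0$ type, as in \cite{BCF}, and the idea of encoding compactness in the Baire space by rapidly growing weights comes from that paper, where factorials are used. The exponent in our weights recalls the classical Montel space of Köthe and Grothendieck which is not Schwartz (\cite[\S 31.5]{Kot}). The estimate \eqref{EqTail} is the usual one for compactness in weighted sequence spaces. The use of trees in universality problems goes back to Bourgain \cite{Bou}, whose theorem on reflexive Banach spaces is the model for Theorem \ref{ThmUniversal}. We follow the descriptive form of this method due to Bossard \cite{Bos}.

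Section \ref{SecBackground} fixes the notation, and Section \ref{SecMontel} contains the whole proof of Theorem \ref{ThmMain}. The applications to universality are in Section \ref{SecUniversal}.

\section{Notation and Background}\label{SecBackground}

\subsection{Trees}
Let $\N=\{1,2,\ldots\}$, and let $\Seq$ be the set of finite sequences in $\N$, including the empty one. The length of $s$ is $|s|$, and $s\preceq t$ means that $s$ is an initial segment of $t$. A \emph{tree} is a subset of $\Seq$ closed under initial segments. A \emph{branch} of a tree $T$ is a sequence $\beta\in\N^\N$ such that $\beta|n=(\beta_1,\ldots,\beta_n)\in T$ for all $n\geq0$. A tree is \emph{well-founded} if it has no branch. K\H{o}nig's lemma says that a well-founded tree is finite if each of its nodes has finitely many immediate successors.

\subsection{Descriptive set theory}
Our reference is \cite{Kec}. A coanalytic set is \emph{complete} if every coanalytic subset of a standard Borel space is its preimage under some Borel map. The trees form a closed subset $\Tr$ of $2^{\Seq}$. The set $\WF\subseteq\Tr$ of well-founded trees is complete coanalytic, and in particular it is not analytic (\cite[Theorem 27.1]{Kec}).

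The topology of $C(\R)$ is given by the pseudonorms $\|f\|_k=\max_{|x|\leq k}|f(x)|$, $k\in\N$. The Borel structure of $\SF$ is the Effros structure, generated by the sets $\{X\mid X\cap U\neq\emptyset\}$ with $U\subseteq C(\R)$ open. The relation $g\in X$ is Borel in $C(\R)\times\SF$, since it says that $X$ meets each member of a fixed countable base which contains $g$.

\subsection{Montel spaces}
Let $X$ be a Fréchet space whose topology is given by increasing pseudonorms $(\|\cdot\|_k)_k$. Call a sequence $(x_n)_n$ \emph{separated} if $\inf_{m\neq n}\|x_m-x_n\|_j>0$ for some $j$. As $X$ is complete, a subset is relatively compact if and only if it is totally bounded for each pseudonorm. This has two consequences.
\begin{enumerate}
\item[(M1)] $X$ is Montel if and only if it contains no bounded separated sequence.
\item[(M2)] A bounded set $B$ is relatively compact if, for all $j\in\N$ and $\eps>0$, it lies within $\|\cdot\|_j$-distance $\eps$ of a finite dimensional subspace.
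\end{enumerate}
For (M2), note that the approximating vectors form a $\|\cdot\|_j$-bounded subset of a finite dimensional space, and so are totally bounded for $\|\cdot\|_j$.

\section{The complexity of Montel spaces}\label{SecMontel}

We begin with the upper bound.

\begin{prop}\label{PropCoanalytic}
$\Mon$ is coanalytic.
\end{prop}

\begin{proof}
By (M1), $X\notin\Mon$ if and only if there is $(g_n)_n\in C(\R)^\N$ such that
\[\forall n\ \ g_n\in X,\qquad \forall k\ \ \sup_n\|g_n\|_k<\infty,\qquad \exists j\ \ \inf_{m\neq n}\|g_m-g_n\|_j>0.\]
These conditions are Borel in $(X,(g_n)_n)$, so $\SF\setminus\Mon$ is analytic.
\end{proof}

We turn to the reduction. For $s\in\Seq$ and $k\in\N$, put
\[w_k(s)=(s_1s_2\cdots s_k)^k,\qquad\text{where } s_i=1\text{ for }i>|s|.\]
These weights are at least $1$, they are nondecreasing in $k$ and with respect to $\preceq$, and
\begin{equation}\label{EqProduct}
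w_j(s)\,w_k(s)\leq w_{j+k}(s).
\end{equation}

\begin{lemma}\label{LemmaFinite}
If $T\in\WF$ and $(c_k)_k$ is a sequence of reals, then
\[F=\{s\in T\mid w_k(s)\leq c_k\text{ for all }k\in\N\}\]
is a finite tree.
\end{lemma}

\begin{proof}
By monotonicity of the weights, $F$ is a tree, and it is well-founded because $F\subseteq T$. Every $s\in F$ satisfies $s_k\leq w_k(s)\leq c_k$ for all $k$, so each node has finitely many immediate successors in $F$. Apply K\H{o}nig's lemma.
\end{proof}

Fix functions $h_s\in C(\R)$, $s\in\Seq$, with $\max|h_s|=1$ and with pairwise disjoint supports contained in $(0,1)$. Let
\[f_s(x)=\sum_{k\in\N}w_k(s)\,h_s(x-k+1).\]
The functions $f_s$ are continuous and disjointly supported, and $\|f_s\|_k=w_k(s)$. For $T\in\Tr$, define
\[X_T=\overline{\mathrm{span}}\{f_s\mid s\in T\}\in\SF.\]
Each $f\in X_T$ equals a multiple $a_sf_s$ on the set $\{f_s\neq0\}$, for every $s\in T$, and vanishes off the union of these sets. Indeed, this is true on the linear span and is preserved by pointwise limits. Hence
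\begin{equation}\label{EqNorm}
\|f\|_k=\sup_{s\in T}|a_s|\,w_k(s).
\end{equation}

\begin{prop}\label{PropReduction}
$X_T$ is Montel if and only if $T$ is well-founded.
\end{prop}

\begin{proof}
If $\beta$ is a branch of $T$, then $\|f_{\beta|n}\|_k\leq(\beta_1\cdots\beta_k)^k$ for all $n$ and $k$, while $\|f_{\beta|m}-f_{\beta|n}\|_1\geq1$ for $m\neq n$. By (M1), $X_T$ is not Montel.

Now let $T$ be well-founded, let $B\subseteq X_T$ be nonempty and bounded, and put $C_k=\sup_{f\in B}\|f\|_k$. Fix $j\in\N$ and $\eps>0$. By Lemma \ref{LemmaFinite}, the set
\begin{equation}\label{EqF}
F=\{s\in T\mid w_k(s)\leq C_{j+k}/\eps\text{ for all }k\in\N\}
\end{equation}
is finite. Let $f\in B$ have coefficients $(a_s)_{s\in T}$. For each $s\in T\setminus F$ there is $k$ with $w_k(s)>C_{j+k}/\eps$, so \eqref{EqProduct} and \eqref{EqNorm} give
\begin{equation}\label{EqTail}
|a_s|\,w_j(s)\leq\frac{|a_s|\,w_{j+k}(s)}{w_k(s)}\leq\frac{C_{j+k}}{w_k(s)}<\eps.
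\end{equation}
By \eqref{EqNorm} again, $\|f-\sum_{s\in F}a_sf_s\|_j\leq\eps$. So $B$ is relatively compact by (M2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $U\subseteq C(\R)$ be open. If $X_T$ meets $U$, then so does the span of finitely many $f_s$ with $s\in T$. Hence $X_{T'}$ meets $U$ for every tree $T'$ containing those finitely many nodes. Thus $\{T\in\Tr\mid X_T\cap U\neq\emptyset\}$ is open, and the map $T\mapsto X_T$ is Borel. By Proposition \ref{PropReduction}, it reduces $\WF$ to $\Mon$. Together with Proposition \ref{PropCoanalytic}, this proves the theorem.
\end{proof}

\begin{remark}
The exponent in $w_k$ is there to ensure \eqref{EqProduct}. With the weights $s_1\cdots s_k$, the well-founded tree of sequences of length at most one would already produce a copy of $c_0$.
\end{remark}

\section{Universal spaces}\label{SecUniversal}

\subsection{There is no universal Montel space}
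The next lemma is Bossard's argument \cite{Bos}, which is also used in \cite{BCF}, stated for a family of vectors indexed by $\Seq$.

\begin{lemma}\label{LemmaTransfer}
Let $(y_s)_{s\in\Seq}$ be a family in a Fréchet space $Y$, and let $Y_T=\overline{\mathrm{span}}\{y_s\mid s\in T\}$. If a separable Fréchet space $X$ contains an isomorphic copy of $Y_T$ for every $T\in\WF$, then it contains one for some $T\in\Tr\setminus\WF$.
\end{lemma}

\begin{proof}
Let $(p_k)_k$ and $(q_k)_k$ be increasing pseudonorms defining the topologies of $Y$ and $X$, respectively. Then $Y_T$ embeds into $X$ if and only if there is $(x_s)_s\in X^{\Seq}$ with the following property: for every $k\in\N$ there is $m\in\N$ such that
\[q_k\Big(\sum a_sx_s\Big)\leq m\,p_m\Big(\sum a_sy_s\Big)\quad\text{and}\quad p_k\Big(\sum a_sy_s\Big)\leq m\,q_m\Big(\sum a_sx_s\Big)\]
for all rational families $(a_s)_s$ with finite support contained in $T$. Indeed, these inequalities say that $y_s\mapsto x_s$, $s\in T$, defines an isomorphism between the linear spans, and such a map extends to their closures. The property is Borel in $(T,(x_s)_s)$, so the set of trees $T$ for which $Y_T$ embeds into $X$ is analytic. This set contains $\WF$, which is not analytic, so the inclusion is strict.
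\end{proof}

\begin{cor}[{\cite[Subsection 4.5]{BCF}}]\label{CorNoUniversal}
No separable Montel space contains isomorphic copies of all separable Montel spaces.
\end{cor}

\begin{proof}
By Proposition \ref{PropReduction} and Lemma \ref{LemmaTransfer}, such a space would contain a copy of some $X_T$ which is not Montel. But closed subspaces of Montel spaces are Montel.
\end{proof}

\subsection{Spaces containing all Montel spaces}
To prove Theorem \ref{ThmUniversal}, we keep the weights and place a universal space along each branch. For this we use sums over segments of the tree, as in the Banach space constructions of \cite{Bos,AD}.

Let $Z=C[0,1]^\N$, with the pseudonorms $|z|_k=\max_{i\leq k}\|z_i\|_\infty$. Restricting functions to the intervals $[i,i+1]$, $i\in\Z$, embeds $C(\R)$ into $Z$. So $Z$ contains every separable Fréchet space, by the Mazur--Orlicz theorem. Put a copy of the Faber--Schauder basis of $C[0,1]$, which is monotone, in each factor of $Z$. List all these vectors as $(e_n)_{n\geq0}$, preserving the order within each factor. Their span is dense in $Z$, and
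\begin{equation}\label{EqBasis}
\Big|\sum_{n\in I}\alpha_ne_n\Big|_k\leq2\,\Big|\sum_{n\geq0}\alpha_ne_n\Big|_k
\end{equation}
for every $k$, every interval $I$ of indices and every finitely supported $(\alpha_n)_n$.

\begin{proof}[Proof of Theorem \ref{ThmUniversal}]
For $T\subseteq\Seq$, let $c_{00}(T)$ be the space of real families $a=(a_r)_{r\in\Seq}$ with finite support contained in $T$. For $a\in c_{00}(\Seq)$ and $s\preceq t$, put
\[a[s,t]=\sum_{s\preceq r\preceq t}a_re_{|r|}\in Z,\qquad p_k(a)=\sup_{s\preceq t}\,w_k(s)\,\big|a[s,t]\big|_k.\]
The supremum is finite, because $a[s,t]$ takes finitely many values and vanishes for all $s$ outside a finite set. The pseudonorms $p_k$ increase with $k$ and separate points. Let $Y$ be the completion of $c_{00}(\Seq)$ for these pseudonorms, and let $Y_T$ be the closure of $c_{00}(T)$ in $Y$. By Lemma \ref{LemmaTransfer}, applied to the unit vectors, it suffices to show that $Y_T$ contains $Z$ if $T$ has a branch, and that $Y_T$ is Montel otherwise.

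Suppose that $\beta$ is a branch of $T$. Let $a$ be finitely supported on the nodes $\beta|n$, and let $z=\sum_na_{\beta|n}e_n$. If $a[s,t]\neq0$, then $s$ lies on $\beta$ and $a[s,t]$ is the part of this sum over an interval of indices. Also, $z=a[\emptyset,\beta|n]$ for large $n$. By \eqref{EqBasis},
\[|z|_k\leq p_k(a)\leq2(\beta_1\cdots\beta_k)^k\,|z|_k\qquad\text{for all }k\in\N.\]
So the map $z\mapsto a$ extends to an isomorphic embedding of $Z$ into $Y_T$.

Suppose now that $T$ is well-founded. A bounded separated sequence in $Y_T$ can be perturbed to one in the dense subspace $c_{00}(T)$. By (M1), it is therefore enough to show that each nonempty bounded set $B\subseteq c_{00}(T)$ is relatively compact in $Y_T$. Put $C_k=\sup_{a\in B}p_k(a)$, fix $j\in\N$ and $\eps>0$, and let $F$ be the finite tree defined by \eqref{EqF}. Given $a\in B$, let $b$ be obtained from $a$ by setting the coordinates in $F$ to zero. Since $a-b\in c_{00}(F)$, by (M2) we only need to check that $p_j(b)\leq\eps$.

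Let $s\preceq t$ satisfy $b[s,t]\neq0$, and let $u$ be the shortest node outside $F$ with $s\preceq u\preceq t$. As $F$ is a tree, no extension of $u$ lies in $F$, so $b[s,t]=a[u,t]$. This vector is nonzero and $T$ is a tree, so $u\in T\setminus F$. Pick $k$ with $w_k(u)>C_{j+k}/\eps$. As in \eqref{EqTail},
\[w_j(s)\,\big|b[s,t]\big|_j\leq w_j(u)\,\big|a[u,t]\big|_j\leq\frac{w_{j+k}(u)\,\big|a[u,t]\big|_{j+k}}{w_k(u)}\leq\frac{C_{j+k}}{w_k(u)}<\eps.\]
Hence $p_j(b)\leq\eps$, as required.
\end{proof}

\end{document}
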